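\documentclass[final,3p,11pt,sort&compress]{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\fnc}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pol}{\mathbb{P}}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newdefinition{define}{Definition}
\newproof{pf}{Proof}

\begin{document}
\begin{frontmatter}

\title{Summation-By-Parts Quadrature on Arbitrary Grids:\\
Sharp Orders, Exact Errors, and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weight matrix of a summation-by-parts (SBP) operator is known to be a
high-order quadrature rule when the operator repeats one stencil on a uniform
interior grid. We remove this hypothesis. An exact error formula shows that a
local diagonal-norm operator of degree $\tau$, on any grid and in any
dimension, yields a quadrature of order $2\tau$, provided its boundary rule has
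that order. Conversely, on locally unisolvent nodes, all positive weights that
satisfy the divergence theorem locally to order $2\tau$ come from such an
operator. For general norms the sharp order is $2\lceil\tau/2\rceil$. The
approximation of $\int\fnc{Z}\,\partial\fnc{U}$ by a diagonal-norm operator has
order $2\tau$ in one dimension. In higher dimensions its order can drop to
$2\lceil\tau/2\rceil$, but it can always be restored without changing the
weights. Finally, we find the leading quadrature error of the classical
operators, which Hicken and Zingg left open. For each type of norm it is
independent of the boundary closure.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The output of interest in the numerical solution of a partial differential
equation is frequently an integral, such as a force or an energy. If the
equation is discretized with a summation-by-parts (SBP) operator $D=H^{-1}Q$
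\cite{kreiss,strand}, it is natural to evaluate this integral with the weight
matrix $H$. That choice preserves the divergence theorem, and it can make the
output more accurate than the solution itself \cite{supfun}. How accurate, then,
is $H$ as a quadrature rule?

Hicken and Zingg \cite{hz} answered this question for uniform grids with a
centered interior stencil of order $2s$. Their analysis covers diagonal norms
with boundary order $s$, and full or restricted-full norms with boundary order
$2s-1$. They showed that $H$ is a quadrature of order $2s$, and that $z^TQu$
approximates $\int\fnc{Z}\fnc{U}'\,dx$ to the same order. They left the leading
error term open. Linders, Lundquist and Nordstr\"om \cite{lln} later allowed
arbitrary nodes near the boundaries in the diagonal case. They proved that the
interior order is at least twice the boundary order and that, when it is
exactly twice, the quadrature has the interior order. Both papers rely on a
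repeating interior stencil.

Without such a stencil, the available results concern polynomial exactness. A
diagonal-norm operator of degree $\tau$ exists on suitable nodes if and only if
they carry a positive rule of degree $2\tau-1$; see \cite{dbz} for one
dimension, \cite{hdz} for several, and \cite{gno} for other function spaces. For
dense norms, the exponent $2\lceil\tau/2\rceil$ appears in this context in
\cite{bz}. Exactness gives a rate of convergence when a fixed element is shrunk
and repeated. It gives no rate when nodes are added to a single operator, and
the operators supplied by these existence theorems are dense in general. Sparse
operators on irregular nodes are now being constructed \cite{hyk,gilo}, but, to
our knowledge, their weights have not been characterized.

In this paper, we replace the repeating stencil by locality: entries have their
natural size and couple only nodes at distance $O(h)$. We determine the sharp
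order of both $z^THu$ and $z^TQu$ for every degree and every dimension, for
diagonal and for general norms. For diagonal norms we also prove a converse. In
one dimension it says that, on a quasi-uniform grid, the weight matrices of
local operators of degree $\tau$ are precisely the positive quadrature rules of
order $2\tau$, with the order measured as in Corollary~\ref{cor:converse}.

Section~\ref{sec:define} fixes the notation. Section~\ref{sec:theory} contains
the error formula, the orders of accuracy, the converse, and the leading error
term for operators that do have a repeating stencil. The examples in
Section~\ref{sec:example} check the error constants and prove that the orders
are sharp. Section~\ref{sec:conclude} discusses the consequences.

\section{Notation and definitions}\label{sec:define}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain with outward normal $\nu$,
and let $x_0,\ldots,x_n\in\overline\Omega$ be distinct nodes. The Cartesian
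coordinates are $\xi_1,\ldots,\xi_d$, the unit vectors are $e_1,\ldots,e_d$, and
$\partial=\partial/\partial\xi_1$. For a function $G(x,y)$ of two points,
$\partial_x$ and $\partial_y$ denote $\partial$ applied to the first and second
argument. The polynomials of total degree at most $\tau$ form the space
$\Pol_\tau$.

Functions are defined on the whole space, and $\|\cdot\|_k$ is the supremum of
all derivatives of order at most $k$. A function is smooth if all these norms
are finite. Integrands may be given compact support by cutting them off far from
$\Omega$. As in \cite{hz}, $u$ is the vector of nodal values of $\fnc{U}$, $c$
is the vector of ones, and $(z,u)_H=z^THu$.

\begin{define}[SBP operator]\label{def:sbp}
The matrix $D=H^{-1}Q$ is an SBP operator of degree $\tau\ge1$ if $H$ is
symmetric positive definite, $Q+Q^T=B=\diag(b_0,\ldots,b_n)$ with $b_i=0$ for
$x_i\notin\partial\Omega$, and
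\begin{equation}\label{eq:exact}
 \sum_j Q_{ij}\,p(x_j)=\sum_j H_{ij}\,\partial p(x_j)
 \qquad\text{for all $i$ and all }p\in\Pol_\tau .
\end{equation}
For $d=1$ we require $\Omega=(0,1)$, $0=x_0<\cdots<x_n=1$, and
$B=\diag(-1,0,\ldots,0,1)$.
\end{define}

Thus $Q_{ii}=b_i/2$, and $Q_{ij}=-Q_{ji}$ for $i\ne j$. When $H$ is diagonal we
write $H_i=H_{ii}$. Convergence refers to a family of operators indexed by a
length $h\to0$.

\begin{define}[Local family]\label{def:local}
A family of SBP operators is local if there are constants $\rho,M\geq1$,
independent of $h$, such that
\begin{enumerate}
\item[(L1)] every ball of radius $h$ contains at most $M$ nodes;
\item[(L2)] $H_{ij}=Q_{ij}=0$ whenever $|x_i-x_j|>\rho h$;
\item[(L3)] $|H_{ij}|\le Mh^d$ and $|Q_{ij}|\le Mh^{d-1}$.
\end{enumerate}
Its boundary rule has order $q$ if
$\sum_i b_i\fnc{W}(x_i)=\oint_{\partial\Omega}\fnc{W}\nu_1\,dS+O(h^q)$ for every
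smooth $\fnc{W}$.
\end{define}

The operators of \cite{hz,lln} form local families whose degree is their
boundary order. Throughout, $C$ is a constant independent of $h$. A local family
has $O(h^{-d})$ nodes, so
\begin{equation}\label{eq:sums}
 \sum_{i,j}|H_{ij}|\le C,\qquad \sum_{i,j}|Q_{ij}|\le C/h .
\end{equation}
For $d=1$ the boundary rule is exact. Moreover $x_{k+1}-x_k\le\rho h$, since
otherwise $0=\sum_{i\le k}(Qc)_i=\sum_{i,j\le k}Q_{ij}=-\frac12$.

We will need the classical two-point formula of Hermite and Obreshkov.

\begin{lem}\label{lem:hermite}
Let $a_k=\binom{\tau}{k}(2\tau-k)!/(2\tau)!$, so that $a_0=1$ and $a_1=\frac12$.
For $g\in C^{2\tau+1}[0,1]$,
\[
 \sum_{k=0}^{\tau}a_k\bigl[g^{(k)}(0)-(-1)^kg^{(k)}(1)\bigr]
 =\frac{(-1)^{\tau+1}}{(2\tau)!}\int_0^1\theta^\tau(1-\theta)^\tau
 g^{(2\tau+1)}(\theta)\,d\theta .
\]
\end{lem}

\begin{pf}
Put $\omega(\theta)=\theta^\tau(\theta-1)^\tau/(2\tau)!$. Its derivatives of
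order less than $\tau$ vanish at both ends, and
$\omega^{(2\tau-k)}(1)=(-1)^k\omega^{(2\tau-k)}(0)=a_k$ for $0\le k\le\tau$.
Integrate $-\int_0^1\omega g^{(2\tau+1)}d\theta$ by parts $2\tau+1$ times. \qed
\end{pf}

\section{Theory}\label{sec:theory}

\subsection{An Exact Error Formula for Diagonal Norms}

Our first theorem expresses the error in the discrete divergence theorem through
the entries of $Q$. It assumes nothing about the nodes or the sparsity. The
proof pairs $Q$ with a nearly symmetric two-point function, in the spirit of
flux differencing \cite{fc}.

\begin{thm}\label{thm:identity}
Let $D$ be an SBP operator of degree $\tau$ with diagonal $H$. For every
$\fnc{W}\in C^{2\tau+1}$,
\begin{equation}\label{eq:identity}
 \sum_i H_i\,\partial\fnc{W}(x_i)-\sum_i b_i\fnc{W}(x_i)
 =2\sum_{i<j}Q_{ij}R(x_i,x_j),
\end{equation}
where
\begin{equation}\label{eq:R}
 R(x,y)=\frac{(-1)^{\tau+1}}{(2\tau)!}\int_0^1\theta^\tau(1-\theta)^\tau\,
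 \frac{d^{2\tau+1}}{d\theta^{2\tau+1}}\fnc{W}\bigl(x+\theta(y-x)\bigr)\,d\theta .
\end{equation}
\end{thm}

\begin{pf}
Define
\[
 F(x,y)=\sum_{k=0}^\tau a_k\,\frac{d^k}{d\theta^k}
 \fnc{W}\bigl(x+\theta(y-x)\bigr)\Big|_{\theta=0}.
\]
For fixed $x$ we have $F(x,\cdot)\in\Pol_\tau$, with $F(x,x)=\fnc{W}(x)$ and
$\partial_yF(x,x)=\frac12\partial\fnc{W}(x)$. Row $i$ of \eqref{eq:exact},
applied to $F(x_i,\cdot)$, therefore reads
\[
 \sum_jQ_{ij}F(x_i,x_j)=\tfrac12H_i\,\partial\fnc{W}(x_i).
\]
Sum over $i$. The diagonal entries of $Q$ contribute
$\frac12\sum_ib_i\fnc{W}(x_i)$. Each pair $i<j$ contributes
$Q_{ij}[F(x_i,x_j)-F(x_j,x_i)]$, and $F(x,y)-F(y,x)=R(x,y)$ by
Lemma~\ref{lem:hermite}. \qed
\end{pf}

\begin{coro}\label{cor:quad}
Let $H$ be diagonal and let the degree be $\tau$.
\begin{enumerate}
\item[(a)] If $d=1$ and $\fnc{U}\in C^{2\tau}[0,1]$, then
$c^THu-\int_0^1\fnc{U}\,dx=\int_0^1K(t)\,\fnc{U}^{(2\tau)}(t)\,dt$, where
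\[
 K(t)=\frac{2(-1)^{\tau+1}}{(2\tau)!}\sum_{x_i<t<x_j}
 Q_{ij}\,(t-x_i)^\tau(x_j-t)^\tau .
\]
For a local family, $|K(t)|\le Ch^{2\tau}$.
\item[(b)] For a local family in any dimension,
$c^THu=\int_\Omega\fnc{U}\,dx+O(h^{2\tau})$ holds for all smooth $\fnc{U}$ if
and only if the boundary rule has order $2\tau$.
\end{enumerate}
\end{coro}

\begin{pf}
For (a), take $\fnc{W}'=\fnc{U}$ and substitute $t=x_i+\theta(x_j-x_i)$ in
\eqref{eq:R}. In a local family, the sum defining $K(t)$ has a bounded number of
nonzero terms, each $O(h^{2\tau})$.

For (b), the right side of \eqref{eq:identity} is $O(h^{2\tau})$ by
\eqref{eq:sums}, and
$\int_\Omega\partial\fnc{W}\,dx=\oint\fnc{W}\nu_1\,dS$. Every compactly
supported smooth $\fnc{U}$ equals $\partial\fnc{W}$ for
$\fnc{W}(x)=\int_{-\infty}^0\fnc{U}(x+\theta e_1)\,d\theta$. \qed
\end{pf}

The same argument covers operators that extrapolate to the boundary
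\cite{dbz,hyk}. For these, $B=\sum_kb_kt_kt_k^T$, where the vector $t_k$
evaluates $\Pol_\tau$ exactly at a boundary point $y_k$. Since
$F(x,\cdot)\in\Pol_\tau$, the identity becomes
\[
 \sum_iH_i\,\partial\fnc{W}(x_i)-\sum_kb_k\fnc{W}(y_k)
 =\sum_{i<j}(Q_{ij}-Q_{ji})R(x_i,x_j)+\sum_{k,i}b_k(t_k)_iR(x_i,y_k).
\]
Part (b) remains true if $\sum_k|b_k|\le C$ and each $t_k$ is bounded and
supported within $O(h)$ of $y_k$.

\subsection{General Norms and the Accuracy of $Q$}

Put $\mu=2\lceil\tau/2\rceil$. To study $z^THu$ and $z^TQu$ together, we
introduce
\[
 \fnc{E}(G)=\sum_{i,j}Q_{ij}G(x_i,x_j)-\sum_{i,j}H_{ij}\,\partial_yG(x_i,x_j).
\]

\begin{lem}\label{lem:kernel}
For a local family of degree $\tau$,
\begin{enumerate}
\item[(a)] $|\fnc{E}(G)|\le Ch^{\mu}\|G\|_{\mu+1}$;
\item[(b)] $|\fnc{E}(G)|\le Ch^{2\tau}\|G\|_{2\tau+1}$ if $d=1$ and $H$ is
diagonal.
\end{enumerate}
\end{lem}

\begin{pf}
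Write $t=y-x$, and normalize the norm of $G$ to one.

(a) Let $r(x,y)$ be the remainder of the degree-$\tau$ Taylor expansion of
$G(x,\cdot)$ about $x$, and put $r_1=\partial_yr$. Applying \eqref{eq:exact} row
by row, and then using the symmetries of $Q$ and $H$, we find
\begin{equation}\label{eq:sym}
 \fnc{E}(G)=\tfrac12\sum_{i,j}Q_{ij}\bigl[r(x_i,x_j)-r(x_j,x_i)\bigr]
 -\tfrac12\sum_{i,j}H_{ij}\bigl[r_1(x_i,x_j)+r_1(x_j,x_i)\bigr].
\end{equation}
The brackets are $O(|t|^{\tau+1})$ and $O(|t|^\tau)$, so \eqref{eq:sums} gives
the result for even $\tau$. For odd $\tau$, the leading term of $r$ is even in
$t$ and that of $r_1$ is odd, and their coefficients are Lipschitz in $x$. These
terms cancel in the brackets, which gains one power of $|t|$.

(b) Define the moments $m_l(g)=\sum_{i,j}Q_{ij}\,g(x_i)(x_j-x_i)^l$. Since $H$
is diagonal, \eqref{eq:exact} gives $m_l=0$ for $2\le l\le\tau$. Let
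$\phi\in C^{2\tau+1}[0,1]$ and $1\le k\le\tau$. Exchange $i$ and $j$ in
$m_k(\phi^{(k)})$, and expand $\phi^{(k)}(x_j)$ about $x_i$. This yields
\[
 (-1)^{k+1}m_k(\phi^{(k)})=\sum_{l=k}^{2\tau}\frac{m_l(\phi^{(l)})}{(l-k)!}
 +O(h^{2\tau}).
\]
The terms containing $m_1$ occur only for $k=1$, where they cancel. Hence
\[
 \sum_{l=\tau+1}^{2\tau}l(l-1)\cdots(l-k+1)\,\frac{m_l(\phi^{(l)})}{l!}
 =O(h^{2\tau}),\qquad k=1,\ldots,\tau .
\]
The matrix of this system is nonsingular. Indeed, a vanishing combination of its
rows is a polynomial in $l$ of degree at most $\tau$ with the $\tau+1$ zeros
$0,\tau+1,\ldots,2\tau$. Thus $m_l(\phi^{(l)})=O(h^{2\tau})$ for
$\tau<l\le2\tau$, with a constant proportional to the $C^{2\tau+1}$ norm of
$\phi$.

Now put $g_l(x)=\partial_y^lG(x,x)/l!\in C^{2\tau+1-l}$. Taylor's theorem and
\eqref{eq:exact} give
$\fnc{E}(G)=\sum_{l=\tau+1}^{2\tau}m_l(g_l)+O(h^{2\tau})$. For each $l$, take
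$\phi$ to be an $l$-fold antiderivative of $g_l$. \qed
\end{pf}

\begin{thm}\label{thm:orders}
Consider a local family of degree $\tau$ whose boundary rule has order $2\tau$.
For all smooth $\fnc{Z}$ and $\fnc{U}$,
\[
 (z,u)_H=\int_\Omega\fnc{Z}\fnc{U}\,dx+O(h^{q_H}),\qquad
 z^TQu=\int_\Omega\fnc{Z}\,\partial\fnc{U}\,dx+O(h^{q_Q}),
\]
with the following exponents.
\begin{center}
\begin{tabular}{lcc}\hline
 & $q_H$ & $q_Q$\\\hline
diagonal $H$, $d=1$ & $2\tau$ & $2\tau$\\
diagonal $H$, $d\ge2$ & $2\tau$ & $2\lceil\tau/2\rceil$\\
general $H$, $d\ge1$ & $2\lceil\tau/2\rceil$ & $2\lceil\tau/2\rceil$\\\hline
\end{tabular}
\end{center}
None of these exponents can be increased, for any $\tau$ or $d$.
\end{thm}

\begin{pf}
For diagonal $H$, the value of $q_H$ follows from Corollary~\ref{cor:quad}
applied to $\fnc{Z}\fnc{U}$. For general $H$, take compactly supported $\fnc{Z}$
and $\fnc{U}$ and set
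\[
 G(x,y)=\frac12\int_{-\infty}^0\bigl[\fnc{Z}(x+\theta e_1)\fnc{U}(y+\theta e_1)
 +\fnc{Z}(y+\theta e_1)\fnc{U}(x+\theta e_1)\bigr]\,d\theta .
\]
This function is symmetric, and
$(\partial_x+\partial_y)G=\frac12[\fnc{Z}(x)\fnc{U}(y)+\fnc{Z}(y)\fnc{U}(x)]$.
The function $\fnc{W}(x)=G(x,x)$ satisfies $\partial\fnc{W}=\fnc{Z}\fnc{U}$. By
the symmetry of $G$ and $H$,
\[
 2\fnc{E}(G)=\sum_ib_i\fnc{W}(x_i)-(z,u)_H .
\]
Lemma~\ref{lem:kernel}(a) and the divergence theorem give $q_H=\mu$.

Next take $G(x,y)=\fnc{Z}(x)\fnc{U}(y)$. Then $z^TQu=(z,u')_H+\fnc{E}(G)$, where
$u'$ holds the nodal values of $\partial\fnc{U}$. The values of $q_Q$ follow
from Lemma~\ref{lem:kernel}. Sharpness is proved in Sections~\ref{sec:sharp1}
and~\ref{sec:sharp2}. \qed
\end{pf}

For $d=1$ and $G(x,y)=\fnc{W}(y)$ with $\fnc{W}'=\fnc{U}$, we have
\begin{equation}\label{eq:EW}
 c^THu-\int_0^1\fnc{U}\,dx=-\fnc{E}(G),
\end{equation}
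because $c^TQ=c^TB$. Hence $\fnc{U}\in C^\mu$ suffices for the quadrature to
have order $\mu$. The quadrature theorem of \cite{hz} is thus contained in the
diagonal case with $\tau=s$ and the general case with $\tau=2s-1$. Its
hypotheses on the spacing and on the interior stencil are not needed.

Lemma~\ref{lem:kernel}(b) also implies the order barrier of \cite{lln}. Suppose
that on some fixed subinterval the spacing is $h$, $H_i=h$, and
$(Qu)_i=\sum_k\alpha_k(u_{i+k}-u_{i-k})$. Take $G=g(x)(y-x)^l$, with $g$
supported in that subinterval and $\int g\neq0$. For odd $l\geq3$ we get
$\fnc{E}(G)=2h^{l-1}\sum_k\alpha_kk^l\,(\int g+o(1))$. So
$\sum_k\alpha_kk^l=0$ for odd $l$ with $3\le l<2\tau$, whatever the rest of the
grid may be.

\subsection{Which Quadrature Rules Are SBP Weight Matrices?}

We now show that the accuracy implied by Theorem~\ref{thm:identity} is the only
restriction on diagonal weights. The nodes must support local polynomial
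interpolation:
\begin{enumerate}
\item[(U)] for each $k$ there is a set $Y_k$ of nodes within $\rho h$ of $x_k$
that is unisolvent for $\Pol_\tau$, and its Lagrange polynomials are bounded by
$M$ on the ball of radius $h$ about $x_k$.
\end{enumerate}

\begin{thm}\label{thm:converse}
Let a family of node sets in $\R^d$ satisfy (L1) and (U). Let $H$ be diagonal
with $0<H_i\le Mh^d$, and let $B$ be as in Definition~\ref{def:sbp} with
$|b_i|\le Mh^{d-1}$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are matrices $Q$ with $Q+Q^T=B$ such that $H^{-1}Q$ is a local
family of degree $\tau$.
\item[(ii)] There are constants $C$ and $\rho$ such that, for all $h$ and all
$\fnc{W}\in C^{2\tau+1}$,
\[
 \Bigl|\sum_iH_i\,\partial\fnc{W}(x_i)-\sum_ib_i\fnc{W}(x_i)\Bigr|
 \le Ch^{2\tau}\sum_ih^d\max_{|x-x_i|\le\rho h}|\nabla^{2\tau+1}\fnc{W}(x)| .
\]
\item[(iii)] There are matrices $Q$ as in (i) that also satisfy
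$|\fnc{E}(G)|\le Ch^{2\tau}\|G\|_{2\tau+1}$ for all $G$.
\end{enumerate}
\end{thm}

\begin{pf}
Clearly (iii) implies (i), and (i) implies (ii) by Theorem~\ref{thm:identity}.
Assume (ii), with one $\rho\ge1$ serving in both (ii) and (U). We obtain $Q$ by
duality, from an inequality proved by patching local polynomials in the manner
of Whitney \cite{whitney}.

Replace $x$, $H$ and $B$ by $x/h$, $h^{-d}H$ and $h^{1-d}B$, so that $h=1$. The
constants below depend only on $\tau$, $d$, $\rho$, $M$ and the constant in
(ii). Let $\Omega_k$ be the closed ball of radius $4\rho$ about $x_k$. A
polynomial of bounded degree is called $O(\eta)$ near $x_k$ if its coefficients
about $x_k$ are $O(\eta)$. This is equivalent to the same bound on its values in
any ball of fixed radius at bounded distance from $x_k$.

Take arbitrary $F_0,\ldots,F_n\in\Pol_\tau$ and $G\in C^{2\tau+1}$, and define
\begin{gather*}
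 \Phi_i(y)=F_i(y)+G(x_i,y),\qquad \gamma_{ij}=\Phi_i(x_j)-\Phi_j(x_i),\\
 g_k=\max_{\Omega_k\times\Omega_k}|\nabla^{2\tau+1}G|,\qquad
 \eta_k=g_k+\sum_{x_i,x_j\in\Omega_k}|\gamma_{ij}|,\\
 \lambda=\sum_i\Bigl[H_i\,\partial\Phi_i(x_i)-\tfrac12b_i\Phi_i(x_i)\Bigr].
\end{gather*}
The first three steps prove that $|\lambda|\le C\sum_k\eta_k$.

\emph{Step 1: a symmetric polynomial near each node.}
Fix $k$. Let $T_k(x,y)$ be the Taylor polynomial of $G$ of total degree $2\tau$
at $(x_k,x_k)$. Let $A(x,y)$ be the sum of its terms of degree greater than
$\tau$ in $y$. These terms have degree less than $\tau$ in $x$. Put
$A^*(x,y)=A(x,y)+A(y,x)$. Then $T_k-A^*$ has degree at most $\tau$ in $y$, so
\[
 \tilde F_i=F_i+(T_k-A^*)(x_i,\cdot)\in\Pol_\tau .
\]
For $x_i\in\Omega_k$, the function $\Phi_i-\tilde F_i-A^*(x_i,\cdot)$ and its
gradient are $O(g_k)$ on $\Omega_k$. Since $A^*$ is symmetric,
\begin{equation}\label{eq:near}
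 \tilde F_i(x_j)-\tilde F_j(x_i)=O(\eta_k),\qquad x_i,x_j\in\Omega_k .
\end{equation}
With $L_a$ the Lagrange polynomials of $Y_k$, define
\[
 V(x,y)=\tfrac12\sum_{x_a,x_b\in Y_k}L_a(x)L_b(y)
 \bigl[\tilde F_a(x_b)+\tilde F_b(x_a)\bigr],\qquad P_k=A^*+V .
\]
For $x_i\in\Omega_k$ and $x_b\in Y_k$, two applications of \eqref{eq:near} give
\[
 V(x_i,x_b)=\sum_aL_a(x_i)\tilde F_b(x_a)+O(\eta_k)
 =\tilde F_b(x_i)+O(\eta_k)=\tilde F_i(x_b)+O(\eta_k).
\]
By (U), the polynomial $V(x_i,\cdot)-\tilde F_i$ is $O(\eta_k)$. The symmetric
polynomial $P_k$ therefore has three properties:
\begin{enumerate}
\item[(P1)] $P_k-T_k$ has degree at most $\tau$ in $y$;
\item[(P2)] for $x_i\in\Omega_k$, the function $\Phi_i-P_k(x_i,\cdot)$ and its
gradient are $O(\eta_k)$ on $\Omega_k$;
\item[(P3)] $W_k(x)=P_k(x,x)$ has degree at most $2\tau$.
\end{enumerate}

\emph{Step 2: neighboring polynomials are close.}
Suppose $|x_k-x_l|\le3\rho$, and put $\eta=\eta_k+\eta_l$. The ball of radius
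$\rho$ about $x_k$ lies in $\Omega_k\cap\Omega_l$. On the product of this ball
with itself, both $T_k$ and $T_l$ are within $O(\eta)$ of $G$, so
$T_k-T_l=O(\eta)$.

Expand $P_k-P_l$ about $(x_k,x_k)$. By (P1), its terms of degree greater than
$\tau$ in $y$ are $O(\eta)$. By symmetry, so are its terms of degree greater
than $\tau$ in $x$. The remaining terms form a polynomial of degree at most
$\tau$ in each argument, and by (P2) its values on $Y_k\times Y_k$ are
$O(\eta)$. It follows from (U) that $P_k-P_l=O(\eta)$. In particular,
$W_k-W_l=O(\eta)$.

\emph{Step 3: patching.}
Fix a smooth function $\chi$ with $\chi=1$ for $|x|\le\rho$ and $\chi=0$ for
$|x|\ge2\rho$. Put
\[
 \varphi_k(x)=\chi(x-x_k)\prod_{l<k}\bigl(1-\chi(x-x_l)\bigr),\qquad
 \fnc{W}=\sum_k\varphi_kW_k .
\]
By (L1), the derivatives of the $\varphi_k$ up to order $2\tau+1$ are uniformly
bounded. On the ball $|x-x_i|\le\rho$ we have $\sum_k\varphi_k=1$, and only
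indices with $|x_k-x_i|\le3\rho$ contribute. Let $\bar\eta_i$ be the sum of
$\eta_k$ over these indices.

By Step 2, all derivatives of $\fnc{W}-W_i=\sum_k\varphi_k(W_k-W_i)$ up to order
$2\tau+1$ are $O(\bar\eta_i)$ on this ball. By (P3),
$\nabla^{2\tau+1}\fnc{W}=O(\bar\eta_i)$ there. The symmetry of $P_i$ gives
$\partial W_i(x_i)=2\partial_yP_i(x_i,x_i)$, so (P2) shows that
\[
 \fnc{W}(x_i)=\Phi_i(x_i)+O(\bar\eta_i),\qquad
 \partial\fnc{W}(x_i)=2\,\partial\Phi_i(x_i)+O(\bar\eta_i).
\]
Applying (ii) to $\fnc{W}$ yields $|\lambda|\le C\sum_i\bar\eta_i$. Let
$\fnc{N}$ be the set of pairs $i<j$ with $|x_i-x_j|\le8\rho$. By (L1),
\begin{equation}\label{eq:dual}
 |\lambda|\le C\sum_{(i,j)\in\fnc{N}}|\gamma_{ij}|+C\sum_kg_k .
\end{equation}

\emph{Step 4: duality.}
Both $\lambda$ and $\gamma=(\gamma_{ij})_{\fnc{N}}$ are linear in
$(F_0,\ldots,F_n,G)$, and the right side of \eqref{eq:dual} is a seminorm of the
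pair $(\gamma,G)$. So $\lambda$ is a well-defined linear functional of the pairs
that occur, and it is dominated by this seminorm. The Hahn--Banach theorem
extends it to all pairs. Hence there are numbers $S_{ij}$ and a linear
functional $\lambda'$ with
\[
 \lambda=\sum_{(i,j)\in\fnc{N}}S_{ij}\gamma_{ij}+\lambda'(G),\qquad
 |S_{ij}|\le C,\qquad |\lambda'(G)|\le C\sum_kg_k .
\]
Complete $S$ to a skew-symmetric matrix with all other entries zero, and put
$Q=S+\frac12B$. The last identity becomes
\[
 \sum_iH_i\,\partial\Phi_i(x_i)-\sum_{i,j}Q_{ij}\Phi_i(x_j)=\lambda'(G).
\]
Taking $G=0$ and a single nonzero $F_i$ gives \eqref{eq:exact}. Taking all
$F_i=0$ gives $|\fnc{E}(G)|\le C\sum_kg_k$.

Finally, undo the scaling, which multiplies $Q$ by $h^{d-1}$. Then (L2) and (L3)
hold with new constants. There are $O(h^{-d})$ nodes, and
$g_k\le Ch^{2\tau+1}\|G\|_{2\tau+1}$, so
$|\fnc{E}(G)|\le Ch^{2\tau}\|G\|_{2\tau+1}$. \qed
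\end{pf}

If the boundary rule has order $2\tau$, then the operators in (iii) have
$q_Q=2\tau$ in every dimension. In one dimension, condition (ii) takes a
familiar form.

\begin{coro}\label{cor:converse}
Let $d=1$, $n\ge\tau$, $h/M\le x_{i+1}-x_i\le Mh$, and $0<H_i\le Mh$. The
matrices $H=\diag(H_i)$ are the weight matrices of a local family of degree
$\tau$ if and only if there is a constant $C$ such that
\[
 \Bigl|c^THu-\int_0^1\fnc{U}\,dx\Bigr|\le
 Ch^{2\tau}\int_0^1|\fnc{U}^{(2\tau)}|\,dx
 \qquad\text{for all $h$ and all }\fnc{U}\in C^{2\tau}[0,1].
\]
\end{coro}

\begin{pf}
Necessity is Corollary~\ref{cor:quad}(a). Conversely, the inequality with
$\fnc{U}=\fnc{W}'$ implies (ii). Condition (L1) holds by the lower bound on the
spacing, and (U) holds with $\tau+1$ consecutive nodes. \qed
\end{pf}

\subsection{The Leading Error Term}

We say that a one-dimensional local family has the repeating stencil
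$\alpha_1,\ldots,\alpha_w$ if all but at most $M$ rows $i$ satisfy
\[
 x_{i\pm k}=x_i\pm kh\quad(1\le k\le w),\qquad H_{ij}=h\delta_{ij},\qquad
 (Qu)_i=\sum_{k=1}^w\alpha_k(u_{i+k}-u_{i-k}).
\]
The exceptional rows and their nodes are otherwise arbitrary. Put
\[
 \kappa=\frac{2}{(2s+1)!}\sum_{k=1}^w\alpha_kk^{2s+1}.
\]
For a stencil of order $2s$, the leading truncation error is
$\kappa h^{2s}\fnc{U}^{(2s+1)}$.

\begin{thm}\label{thm:leading}
For a local family with a repeating stencil, and $\fnc{U}\in C^{2s+1}[0,1]$,
\[
 c^THu-\int_0^1\fnc{U}\,dx=\Gamma h^{2s}
 \bigl[\fnc{U}^{(2s-1)}(1)-\fnc{U}^{(2s-1)}(0)\bigr]+O(h^{2s+1}),
\]
where
\[
 \Gamma=\begin{cases}
 (-1)^{s+1}\binom{2s}{s}^{-1}\kappa & \text{if $H$ is diagonal and $\tau=s$,}\\[1ex]
 \bigl(s-\frac12\bigr)\kappa & \text{if $H$ is general and $\tau=2s-1$.}
 \end{cases}
\]
\end{thm}

\begin{pf}
Let $\fnc{W}'=\fnc{U}$, $t=y-x$, and
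$J(x,y)=t^{2s+1}\fnc{U}^{(2s)}(x)/(2s+1)!$. A regular row contributes
$\kappa h^{2s+1}\fnc{U}^{(2s)}(x_i)$ to the sum below, and an exceptional row
contributes $O(h^{2s+1})$. The regular rows form a Riemann sum that omits at
most $M$ intervals, each of length $O(h)$. Therefore
\begin{equation}\label{eq:riemann}
 \sum_{i,j}Q_{ij}J(x_i,x_j)=\kappa h^{2s}\int_0^1\fnc{U}^{(2s)}dx+O(h^{2s+1}).
\end{equation}

In the diagonal case the error is $\sum_{i,j}Q_{ij}R(x_i,x_j)$, by
\eqref{eq:identity} and the antisymmetry of $R$. Since
$\int_0^1\theta^s(1-\theta)^sd\theta=(s!)^2/(2s+1)!$, we have
\[
 R=(-1)^{s+1}\binom{2s}{s}^{-1}J+O(|t|^{2s+2}).
\]
The result follows from \eqref{eq:sums} and \eqref{eq:riemann}.

In the general case we use \eqref{eq:EW} and \eqref{eq:sym}. The diagonal of $H$
contributes nothing to \eqref{eq:sym}. There are at most $M^2$ other nonzero
entries, each of size $O(h)$, and their brackets are $O(h^{2s})$. So the sum
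involving $H$ is $O(h^{2s+1})$. For the other sum,
\begin{align*}
 r(x,y)&=\frac{t^{2s}}{(2s)!}\fnc{U}^{(2s-1)}(x)+J(x,y)+O(|t|^{2s+2}),\\
 r(y,x)&=\frac{t^{2s}}{(2s)!}\fnc{U}^{(2s-1)}(x)+(2s+1)J(x,y)-J(x,y)
 +O(|t|^{2s+2}).
\end{align*}
Thus $r(x,y)-r(y,x)=-(2s-1)J+O(|t|^{2s+2})$, and \eqref{eq:riemann} completes
the proof. \qed
\end{pf}

Now consider the standard centered stencil, with $w=s$ and order $2s$. Applied
at the origin with $h=1$, it annihilates $x\prod_{k=1}^s(x^2-k^2)$, whose
derivative there is $(-1)^s(s!)^2$. Hence $\kappa=(-1)^{s+1}(s!)^2/(2s+1)!$, and
\begin{equation}\label{eq:constants}
 \Gamma_{\mathrm{diag}}=\frac{(s!)^4}{(2s)!\,(2s+1)!},\qquad
 \Gamma_{\mathrm{full}}=(-1)^{s+1}\frac{(2s-1)(s!)^2}{2\,(2s+1)!}.
\end{equation}
On uniform grids with $2s$ boundary rows, the first constant is implicit in the
last of the Kreiss--Scherer relations recalled in \cite[Proposition~2]{hz}.

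\section{Examples}\label{sec:example}

\subsection{The Classical Operators}

We first check \eqref{eq:constants} against the boundary weights $\sigma_v$ in
\cite[Table~1]{hz}. For an end-corrected trapezoid rule of order $2s$, the
Euler--Maclaurin formula gives the error constant
\[
 \frac{\beta_{2s}}{(2s)!}-\frac{\Sigma}{(2s-1)!},\qquad
 \Sigma=\sum_v(\sigma_v-1)v^{2s-1},
\]
where $\beta_{2s}$ is a Bernoulli number. Table~\ref{tab:constants} lists the
values, all of which agree with \eqref{eq:constants}. The errors of full-3-4 and
diag-2-4 have the asymptotic ratio $-9$. This accounts for the gap of nearly an
order of magnitude that was observed numerically in \cite{hz}.

\begin{table}[htbp]
\centering
\caption{Error constants computed from the weights in \cite{hz}.}
\label{tab:constants}
\begin{tabular}{ccccc}\hline
operator & diag-1-2 & diag-2-4 & full-3-4 & diag-3-6\\\hline
$\Sigma$ & $0$ & $-1/24$ & $7/24$ & $-7/180$\\
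error constant & $1/12$ & $1/180$ & $-1/20$ & $1/2800$\\\hline
\end{tabular}
\end{table}

\subsection{Sharpness of the Quadrature Orders}\label{sec:sharp1}

Choose $m+1$ nodes in $[0,1]$, including both ends, and identify nodal vectors
with polynomials in $\Pol_m$. Suppose an inner product on $\Pol_m$ satisfies
\begin{equation}\label{eq:element}
 \langle p,q'\rangle+\langle p',q\rangle=p(1)q(1)-p(0)q(0).
\end{equation}
Let $\hat H$ and $\hat Q$ be the matrices of $\langle p,q\rangle$ and
$\langle p,q'\rangle$. Divide $[0,1]$ into elements of length $h$, and assemble
$h\hat H$ and $\hat Q$ by adding their entries at shared nodes, as in
\cite{hdz}. The result is a local family of degree $m$.

For a diagonal norm, take $m=\tau$ and the Gauss--Lobatto inner product
\cite{gassner}. The Lobatto rule has degree exactly $2\tau-1$, so the quadrature
error for $x^{2\tau}$ is a nonzero constant times $h^{2\tau}$.

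For a general norm, take $m=\mu$ and perturb the $L^2$ product by the classical
apolar form:
\[
 \langle p,q\rangle=\int_0^1pq\,dx
 +\varepsilon\sum_{k=0}^{\mu}(-1)^kp^{(k)}(0)\,q^{(\mu-k)}(0).
\]
This form is symmetric because $\mu$ is even, and it is positive definite for
small $\varepsilon>0$. The perturbation's contribution to \eqref{eq:element}
telescopes to $\varepsilon(pq^{(\mu+1)}+p^{(\mu+1)}q)(0)=0$. The family has
degree $\mu\ge\tau$, and its quadrature error for $x^\mu$ is exactly
$\varepsilon\,\mu!\,h^\mu$.

In both cases $Dx=c$, so $z^TQx=(z,c)_H$ has the same error. To pass to the unit
cube in $\R^d$, take Kronecker products of $H$ and $Q$ with the Lobatto weight
matrix in the other directions. The boundary rule then has order $2\tau$, and
the errors for functions of $\xi_1$ are unchanged. This proves that all the
exponents in Theorem~\ref{thm:orders} are sharp, except $q_Q$ for diagonal $H$
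and $d\ge2$.

\subsection{Loss of Accuracy in Several Dimensions}\label{sec:sharp2}

Let $d\ge2$, and start from the tensor-product Lobatto family of degree $\mu$ on
the unit cube. Its nodes include the points of the lattice $h\mathbb{Z}^d$ in
the cube. We will perturb $Q$ on this lattice.

For functions of $(x,y)$, let $X_k$ and $Y_k$ shift $x$ and $y$ by $he_k$, and
define the discrete Poisson bracket
\[
 \Pi=(X_1-X_1^{-1})(Y_2-Y_2^{-1})-(X_2-X_2^{-1})(Y_1-Y_1^{-1}).
\]
Put $m=\mu+1$, which is odd. Fix a smooth $\psi$ with compact support in the
open cube and $\int\psi=1$. For small $h$, define a matrix $N$ by
\[
 z^TNu=h^{d-1-m}\sum_{x\in h\mathbb{Z}^d}\psi(x)\,(\Pi^mG)(x,x),
 \qquad G(x,y)=\fnc{Z}(x)\fnc{U}(y).
\]
Exchanging $x$ and $y$ changes the sign of $\Pi$, so $N$ is skew-symmetric.
Every term of $\Pi^m$ applies $m$ differences to $\fnc{U}$, so $N$ annihilates
$\Pol_\mu$. It couples only nodes at distance $O(h)$.

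It remains to bound the entries. The Laurent polynomial $\Pi$ vanishes when
$Y_k=X_k^{-1}$ for $k=1,2$. Hence
\[
 \Pi=(X_1Y_1-1)\Pi_1+(X_2Y_2-1)\Pi_2
\]
for fixed Laurent polynomials $\Pi_1$ and $\Pi_2$. After expansion, every term
of $\Pi^m$ contains $m$ factors of the form $X_kY_k-1$. These are differences
along the diagonal $x=y$, and summation by parts moves them onto $\psi$, where
they produce a factor $O(h^m)$. Thus $N_{ij}=O(h^{d-1})$.

It follows that $H^{-1}(Q+N)$ is a local diagonal-norm family of degree
$\mu\geq\tau$, with the same $H$ and $B$. Take $\fnc{Z}=\xi_1^m$ and
$\fnc{U}=\xi_2^m$. Then $\int\fnc{Z}\,\partial\fnc{U}\,dx=0$ and $Qu=0$, while
$\Pi^mG=(m!)^2(2h)^{2m}$. Therefore
\[
 z^T(Q+N)u=4^m(m!)^2\,h^{\mu}\bigl(1+o(1)\bigr).
\]
This completes the proof of Theorem~\ref{thm:orders}. Since $\mu<2\tau$ for all
$\tau\ge2$, the accuracy that $z^TQu$ has in one dimension does not extend to
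general multidimensional operators.

\section{Discussion and Conclusions}\label{sec:conclude}

The accuracy of SBP quadrature follows from polynomial exactness, summation by
parts, and locality. Neither a uniform grid nor a repeating stencil is required.
The results have several consequences for the design of SBP operators.
\begin{itemize}
\item A diagonal norm can be chosen before the operator. On locally unisolvent
nodes, positive weights admit a local operator of degree $\tau$ exactly when
they satisfy the divergence theorem locally to order $2\tau$.
\item For the classical operators of maximal boundary order, no change to the
width, the nodes, or the free parameters of the closure can reduce the leading
quadrature error. With the standard stencil the order is exactly $2s$, and the
full-norm error constant is $(s-\frac12)\binom{2s}{s}$ times the diagonal one in
magnitude.
\item In several dimensions, the order $2\tau$ of $z^TQu$, which is used in
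proofs of superconvergence for functionals \cite{supfun}, has to be imposed or
verified separately. By Theorem~\ref{thm:converse}, it can always be imposed
without changing $H$ or $B$.
\end{itemize}
We have not tried to optimize the stencil radius in Theorem~\ref{thm:converse}.
In particular, the smallest closure width on a uniform grid, which Albin and
Klarmann \cite{ak} computed for $s\le15$, is not determined by these results.

\end{document}
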